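\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cA{{\cal A}}
\begin{document}

\begin{center}
{\Large\bf Wilson loop in 2d noncommutative gauge theories:\\[4pt]
all orders at maximal noncommutativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the $\theta\to\infty$ limit of every diagram of the Wilson loop in 2d noncommutative $U(N)$ gauge theory with the Wu--Mandelstam--Leibbrandt propagator. The simplest case proves Valtancoli's conjecture on maximally crossed diagrams. We then perform the contour integrals and sum the $1/N^2$ term to all orders in the coupling, for an arbitrary convex contour. The sum is an integral of a Bessel function of the area that the enclosed region shares with its translates. It depends on the shape of the contour from order $g^6$ on. For loops with many windings we disprove and correct a resummation conjectured by Bassetto, Nardelli and Torrielli.
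\end{abstract}

\section{Introduction}

A large noncommutativity parameter $\theta$ normally suppresses non-planar diagrams. Yang--Mills theory in two dimensions is an exception. Its propagator does not decay with distance, and the crossed diagrams of the Wilson loop tend to non-zero limits. One would like to know what these limits add up to.

We work in the light-cone gauge with the Wu--Mandelstam--Leibbrandt ($WML$) propagator. Put $\lambda=g^2N$ and $W=\sum_G N^{-2G}W^{(G)}$. The planar term is independent of $\theta$, and for a simple loop of area $\cA$ it equals \cite{SK,Ng}
\beq W^{(0)}=P(\cA),\qquad
P(\alpha)=\sum_{n\ge0}\frac{(-\lambda\alpha)^n}{n!\,(n+1)!}
=\frac{J_1(2\sqrt{\lambda\alpha})}{\sqrt{\lambda\alpha}} .\label{planar}\eeq

The crossed diagrams were computed on a circle at order $g^4$ in ref.~\cite{BNT1}, and at order $g^6$, partly numerically, in ref.~\cite{BNT2}. The latter also conjectured a resummation for many windings. Valtancoli \cite{V} obtained the $\theta=\infty$ integrands through order $g^6$ for any contour, and conjectured the integrand of the maximally crossed diagram at every order. At order $g^4$ the $\theta=\infty$ value depends only on the area, and shape dependence starts at order $\theta^{-2}$ \cite{ADM1,BDTV}. The closest all-order result is that of ref.~\cite{ADM2}, which treats genus one for rectangles with the instantaneous axial-gauge propagator. That prescription gives a different series already in the planar limit.

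In this article we find the limit of an arbitrary diagram, eq.~(\ref{limit}), and deduce the conjecture of ref.~\cite{V}. Our main result is the sum of all genus-one diagrams. Let the contour bound a convex region $\Omega$, and let
\beq S(A)={\rm area}\,\big(\Omega\cap(\Omega+A)\big),\qquad A\in\mathbb C .\eeq
With the limit taken at each order in $g$, we prove that
\beq \boxed{\;W^{(1)}(\theta=\infty)=-\frac{\lambda}{8\pi^2}\int d^2A\;
\sqrt{\lambda S(A)}\;J_1\!\left(2\sqrt{\lambda S(A)}\right).\;}\label{main}\eeq

\section{Properties of NC diagrams}

Let $z(s)$, $0\le s\le1$, be the contour, oriented counterclockwise, and put
\[ w=\bar z,\qquad u(A)=A/\bar A,\qquad \kappa=-\lambda/4\pi .\]
A diagram $D$ consists of $n$ chords, which we orient arbitrarily. Let $A_i$ be the vector from the initial to the final point of chord $i$. Let $I_{ij}=-I_{ji}\in\{0,\pm1\}$ be the oriented intersection number of two chords drawn in a disc. The Euclidean Feynman rules \cite{Filk,BNT2,V} read
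\beq W=\sum_D\kappa^nN^{-2G(D)}\int[dw]\,F_D ,\label{series}\eeq
\beq F_D=\int\prod_{i=1}^n\frac{-d^2p_i}{\pi\bar p_i^{\,2}}\;
\exp\Big[\frac i2(p\cdot\bar A+\bar p\cdot A)-\frac\theta2\,\bar p\cdot Ip\Big].\label{FD}\eeq
Here $[dw]=\prod\dot w(s_a)ds_a$ on $s_1<\dots<s_{2n}$, the dot product is bilinear, and $n+1-2G(D)$ is the number of colour loops. The momenta are integrated with rotationally symmetric cutoffs. A chord that crosses no other gives the factor $u(A_i)$. The reduced diagrams of ref.~\cite{V} are $\tilde W_D=(-4\pi)^{-n}F_D$. We take $\theta>0$; the overall sign of $I$ will drop out.

We set $p=-2iq$ and insert $\bar q^{\,-2}=q^2\int t\,e^{-t|q|^2}dt$, with the cutoff $\epsilon<t<1/\epsilon$. The $q$ integral is Gaussian. Writing $B$ for $\bar A$, we get
\beq F_D(A,B)=\int\prod_i t_i\,v_i^2\,dt_i\;\frac{e^{-B\cdot v}}{\det M},\qquad
M=T+2\theta I,\quad v=M^{-1}A,\label{schw}\eeq
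where $T={\rm diag}(t_i)$. We need three properties of this integral.

\paragraph{Uniform bound.}
Put $\zeta=T^{1/2}v$ and $X=2\theta\,T^{-1/2}IT^{-1/2}$. Since $X$ is real and antisymmetric, $\det M\ge\prod t_i$ and ${\rm Re}\,(\bar A\cdot v)=|\zeta|^2$. Moreover
\[ t_j\frac{\partial\zeta}{\partial t_j}=\frac{\zeta_j}{2}\,Oe_j,\qquad O=1-2(1+X)^{-1},\]
where $e_j$ are the unit vectors and $O$ is real orthogonal. Hence $\prod_j|\zeta_j|\,dt_j/2t_j$ is the $n$-dimensional volume element induced by the map $t\mapsto\zeta\in\mathbb R^{2n}$.

By the Cauchy--Binet formula, this volume element is at most the sum of the absolute Jacobians of the projections onto $n$ of the $2n$ real coordinates. Each projection is a rational function of the $\sqrt{t_i}$, of degree bounded in terms of $n$. By B\'ezout's theorem, the number of non-degenerate preimages of a point is also bounded in terms of $n$. Using $\prod|\zeta_i|\,e^{-|\zeta|^2/2}\le{\rm const}\cdot e^{-|\zeta|^2/4}$ and changing variables, we find
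\beq \int_{t_i>0}\prod_i\frac{dt_i}{t_i}\,|\zeta_i|^2\;e^{-|\zeta|^2/2}\le C_n .\label{bound}\eeq
The cutoff can therefore be removed, and $|F_D(A,\bar A)|\le C_n$ for all $A$ and $\theta$.

\paragraph{Analyticity.}
For index sets $\Lambda\subseteq\Lambda'$, let $E(\Lambda,\Lambda')$ be the space of vectors $b$ supported in $\Lambda$ with $(Ib)_j=0$ for $j\in\Lambda'$. Choose one $b\ne0$ in each non-zero space, and call $A$ generic if $b\cdot A\neq0$ for all of them. We claim that near a generic point, at fixed $\theta$,
\beq |v|\le C\,(1+|\zeta|^2)\qquad\hbox{for all } t.\label{coerc}\eeq

Put $r_i=t_iv_i=A_i-2\theta(Iv)_i$, so that $|\zeta|^2=\sum|r_i||v_i|$. If (\ref{coerc}) fails, there is a sequence along which $A$ tends to the generic point, $|v|\to\infty$, $|\zeta|^2/|v|\to0$ and $v/|v|\to e$. Let $\Lambda$ be the support of $e$ and $\Lambda'=\{j:(Ie)_j=0\}$. For $i\in\Lambda$ we get $r_i\to0$, so $\Lambda\subseteq\Lambda'$ and $e\in E(\Lambda,\Lambda')$. For $j\notin\Lambda'$, $|r_j|$ is of order $|v|$, so $v_j\to0$. Then every $b\in E(\Lambda,\Lambda')$ satisfies
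\[ b\cdot A=\sum_{i\in\Lambda}b_ir_i-2\theta\sum_{j\notin\Lambda'}(Ib)_jv_j\to0 ,\]
which is a contradiction.

The cut-off integrals (\ref{schw}) are entire in the independent variables $A$ and $B$. By (\ref{bound}) and (\ref{coerc}) they converge boundedly for $|B-\bar A|<1/2C$. Thus $F_D(A,B)$ is holomorphic near every point $(A,\bar A)$ with $A$ generic. These points form a connected set, so it suffices to compute $F_D$ for $A$ in a small open set of {\em real} vectors and $B$ near $A$.

\paragraph{Reduction to polyhedra.}
For real $A$ we use $v$ as integration variable. The inverse map is $t_i=r_i/v_i$, and the Jacobian is $\prod|v_i|/\det M$. With $\nu=2\theta v$,
\beq F_D=(2\theta)^{-n}\sum_{\sigma\in\{\pm\}^n}\int_{Q_\sigma}d^n\nu\;
e^{-B\cdot\nu/2\theta}\prod_i\sigma_i(A-I\nu)_i ,\label{poly}\eeq
\[ Q_\sigma=\{\nu:\ \sigma_i\nu_i\ge0,\ \ \sigma_i(A-I\nu)_i\ge0\ \hbox{ for all } i\}.\]
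We discard polyhedra with empty interior. We choose the open set so that the others have fixed combinatorial type, with vertices linear in $A$.

Brion's formula \cite{Bar} states that a convergent integral of $e^{-b\cdot\nu}$ over a polyhedron containing no line equals $\sum e^{-b\cdot\nu_0}\rho_{\nu_0}(b)$, summed over the vertices $\nu_0$. Here $\rho_{\nu_0}$ depends only on the tangent cone, and is rational with a product of linear forms as denominator. The polynomial in (\ref{poly}) is produced by derivatives in $b$. Therefore $F_D$ is a finite sum
\beq F_D=\sum_a e^{-B\cdot L_aA/\theta}\,R_a(A,B,\theta),\label{finite}\eeq
where the $L_a$ are constant matrices, and $R_a$ is polynomial in $A$ and $\theta^{\pm1}$ and rational in $B$.

From now on ``generic'' also excludes the hyperplanes on which a denominator vanishes. By analytic continuation, (\ref{finite}) holds at $B=\bar A$ for all generic complex $A$. In particular $F_D$ has a convergent Laurent expansion in $1/\theta$. Its coefficients are rational in $(A,B)$, so they can be computed at real arguments.

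\section{NC diagrams at $\theta=\infty$}

Each $Q_\sigma$ is the sum of a bounded polytope and the cone
\[ K_\sigma=\{e:\ \sigma_ie_i\ge0,\ \ \sigma_i(Ie)_i\le0\}.\]
By (\ref{coerc}), $B\cdot e>0$ on $K_\sigma\setminus0$ for real $B$ near $A$. On the cone all the numbers $e_i(Ie)_i$ are non-positive. Their sum is zero, so each of them vanishes.

Let $H$ be the support of a point in the relative interior of $K_\sigma$. On the whole cone we then have $e_j=0$ for $j\notin H$, and $(Ie)_h=0$ for $h\in H$. So $\nu_j$ and $(A-I\nu)_h$ are bounded on $Q_\sigma$, and the polynomial in (\ref{poly}) grows at most like $|\nu|^{n-|H|}$. The term $\sigma$ is thus $O(\theta^{\dim K_\sigma-|H|})$.

It can survive only if $\dim K_\sigma=|H|$. This forces $I_{hh'}=0$ on $H$, so the chords of $H$ do not cross each other. If some $j\notin H$ crosses no chord of $H$, then $(A-I\nu)_j$ is bounded too, and a further power of $\theta$ is lost. Hence $H$ is a {\em maximal non-crossing set} of chords. We call the chords of $H$ hard and the others soft.

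In the surviving terms we integrate over $v_h$ for the hard chords and over $\nu_j$ for the soft ones. Write $[a]_b=|a|$ if $ab>0$, and $[a]_b=0$ otherwise. Dominated convergence gives
\beq F_D(\theta=\infty)=\sum_{H\ {\rm maximal\ non\hbox{-}crossing}}T_H ,\label{limit}\eeq
\[ T_H=\int\prod_{h\in H}dv_h\,e^{-B_hv_h}\Big[A_h-\sum_{j\notin H}I_{hj}\nu_j\Big]_{v_h}\;
\prod_{j\notin H}d\nu_j\Big[\sum_{h\in H}I_{hj}v_h\Big]_{\nu_j}.\]
Every orthant $\sigma$ that contributes to $T_H$ does arise in this way. Indeed $K_\sigma$ then contains an open subset of $\mathbb R^H$ on which $(Ie)_j\ne0$ for all $j\notin H$, so its support is exactly $H$.

In each orthant $T_H$ is a polynomial in $A$ times a rational function of $B$. By the previous section, (\ref{limit}) continued to $B=\bar A$ is the limit of (\ref{FD}) for all generic complex $A$. Non-generic configurations have measure zero on the contour. By (\ref{bound}), the limit therefore commutes with the contour integrals.

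A chord that crosses nothing contributes a factor $A_h/B_h$ to $T_H$. Suppose that, apart from such chords, there are $m$ hard and $k$ soft ones, with all $I_{hj}=1$. Put $y=\sum\nu_j$ and $\tau=\sum v_h$. All the $\nu_j$ have the sign of $\tau$, so their measure becomes $|y|^{k-1}dy/(k-1)!$.

At fixed $y$ the sign of $v_h$ is $\sigma_h={\rm sign}(A_h-y)$. The density of $\tau$ under $\prod\sigma_he^{-B_hv_h}dv_h$ has the two-sided Laplace transform $\prod(B_h-\eta)^{-1}$. For $\tau>0$, partial fractions show that this density is
\[ \sum_{h:\,A_h>y}\frac{e^{-B_h\tau}}{\prod_{l\ne h}(B_l-B_h)} .\]
We multiply by $\tau^k$ and integrate. The region $\tau<0$ follows from $(A,B)\to(-A,-B)$. The result is
\beq T_{m,k}=\sum_{h=1}^m\frac{k}{B_h^{k+1}}\int_0^{A_h}dy\;y^{k-1}(A_h-y)
\prod_{l\ne h}\frac{A_l-y}{B_l-B_h}.\label{Tmk}\eeq

In the maximally crossed diagram the sets $H$ are the single chords, and $T_{1,n-1}=u(A_h)^n/n$. Hence
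\beq \tilde W^{mcr}(\theta=\infty)=\frac{1}{(-4\pi)^n}\;\frac1n\sum_{i=1}^n
\Big(\frac{A_i}{\bar A_i}\Big)^n ,\eeq
which is the conjecture of ref.~\cite{V}. The doubly crossed diagram computed there is $T_{1,2}+T_{2,1}$, with
\beq T_{2,1}(A,C)=\frac{(A-3C)\,u(A)^2-(C-3A)\,u(C)^2}{6(\bar A-\bar C)} .\label{T21}\eeq

\section{Wilson loop: first orders}

From here on $\theta=\infty$. Until stated otherwise, the contour is smooth and convex with positive curvature.

Each term of (\ref{Tmk}) is then absolutely integrable over the contour. To see this, note that the map $(s,s')\mapsto z(s')-z(s)$ is at most two-to-one away from $A=0$. Its Jacobian $\dot z'\times\dot z$ has only simple zeros. So the density $\rho(A)$ of chord vectors lies in $L^q$ for all $q<2$. By Young's inequality, $\rho*|A|^{-1}$ lies locally in every $L^q$ with $q<\infty$. H\"older's inequality then gives $\int\rho\,(\rho*|A|^{-1})^{m-1}<\infty$, as required. We may thus rearrange the terms at each order freely.

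A pair $(D,H)$ is the same thing as a planar diagram $H$ together with soft chords, each of which joins two different faces of $H$. The $U(N)$ completeness relation for the hard chords splits the colour trace into one trace for each face. The $|H|+1$ faces are then the vertices of a ribbon graph whose edges are the soft chords. If this graph has $\beta$ components and total genus $\gamma$, Euler's formula gives
\[ G(D)=|H|+1-\beta+\gamma .\]
So $G=1$ exactly when all $k\ge1$ soft chords join the same two faces $f,f'$, in one of the $k$ planar ways.

The factor $T_H$ does not depend on where the soft chords end within these faces. The ordered integral over the $k$ ends in $f$ is $\Delta_f^k/k!$, where $\Delta_f=\int dw$ over the arcs that bound $f$. Therefore
\beq W^{(1)}=\sum_{H\ {\rm planar}}\kappa^{|H|}\int[dw]\sum_{\{f,f'\}}\sum_{k\ge1}
\frac{k\,(\kappa\Delta_f\Delta_{f'})^k}{(k!)^2}\;T_{m,k}\;{\prod}'u(A_h).\label{gen1}\eeq
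The arguments of $T_{m,k}$ are the $m$ chords that separate $f$ from $f'$, which we call rungs. Each is oriented so that $f$ lies on the arc from its initial to its final point. The primed product runs over the other chords of $H$.

The lowest term is $-\frac14\kappa^2\oint\!\oint dw\,dw'A^2=-\lambda^2\cA^2/8\pi^2$, in agreement with ref.~\cite{BNT2}. At the next order, take four cyclically ordered points and put $A=z_2-z_1$, $C=z_4-z_3$. By (\ref{T21}) the coefficient of $\kappa^3$ is
\beq \frac1{12}\oint\!\!\oint dw\,dw'A^3\bar A+\frac1{12}\int_{\rm cyclic}\!d^4w
\left[\frac{2A^3}{\bar A}-\frac{6AC^2}{\bar A}-\frac{(A+C)^3}{\bar A+\bar C}\right].\label{six}\eeq

We evaluate it on the unit circle, as an independent check of (\ref{main}). The first integral is $24\pi^2$. For the second, put $z_{1,2}=e^{i(\phi\mp a)}$ and $z_{3,4}=e^{i(\phi+\psi\mp c)}$, with $a+c<\psi<2\pi-a-c$. The integrals of $A^3/\bar A$ and $AC^2/\bar A$ are $12\pi^2$ and $\frac{16}3\pi^4-8\pi^2$. For the last fraction we use partial fractions in $e^{i\psi}$ and the identity $e^{i(a+c)}\sin a+\sin c=e^{ia}\sin(a+c)$. Its integral is
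\[ 128\pi\!\!\int\limits_{a,c>0,\ a+c<\pi}\!\!\!\!da\,dc\left[\Big(3\sin^2a-\frac{\sin^4a}{\sin^2c}\Big)(\pi1_{a<c}-c)
-\frac{\sin(a+c)\sin^3a}{\sin c}\right],\]
which equals $16\pi^4-160\pi^2$. Altogether, for a circle,
\beq W^{(1)}=-\frac{\lambda^2\cA^2}{8\pi^2}+\frac{\lambda^3\cA^3}{16\pi^2}\Big(1-\frac{16}{3\pi^2}\Big)+O(\lambda^4).\label{circle}\eeq

\section{Wilson loop: all orders}

\paragraph{Cutting along a rung.}
We need paths whose two coordinates are independent. A path is a pair of piecewise smooth complex functions $(w(s),x(s))$. The function $w$ is continuous, with non-zero velocity and no cusps, while $x$ may jump. A chord $(s,s')$ carries the weight
\[ \kappa\,U\,dw\,dw',\qquad U=\frac{x-x'}{w-w'} .\]

Call the path periodic, with period $(B,y)$, if $w(s+1)=w(s)+B$ and $x(s+1)=x(s)+y$, with $B\ne0$. A periodic diagram is a non-crossing family of chords $s<s'<s+1$ that is invariant under $s\to s+1$. Each orbit of chords is weighted once. Let $\Delta$ be the integral of $dw$ over the part of a period that no chord covers. We define $Z_k$ as the sum of all periodic diagrams, integrated with the extra factor $\Delta^k/k!$.

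Now insert (\ref{Tmk}) in (\ref{gen1}). Let the distinguished rung $h$ run from $z_0$ to $z_1$, with $A=z_1-z_0$ and $B=\bar A$. It cuts the contour into two arcs, one containing $f$ and the other $f'$. We put $x=z$ on these arcs, and continue them with periods $(B,y)$ and $(-B,-y)$ respectively.

For another rung $(s,s')$ on the first arc,
\[ \frac{A_l-y}{B_l-B}=\frac{x(s+1)-x(s')}{w(s+1)-w(s')} .\]
This is the weight of the chord $(s',s+1)$, and the same holds on the second arc. The replacement $(s,s')\to(s',s+1)$ of all rungs is a bijection from planar diagrams on an arc with one marked face to periodic diagrams. The marked face becomes the uncovered one. Hence
\beq W^{(1)}=\frac\kappa2\oint\!\!\oint dw_0\,dw_1\int_0^Ady\,(A-y)\sum_{k\ge1}
\frac{k^2\kappa^ky^{k-1}}{B^{k+1}}\;Z_k^+Z_k^- ,\label{cut}\eeq
where $\pm$ labels the two arcs.

\paragraph{Dependence on $x$.}
We compute $Z_k$ by a diagrammatic version of the loop equation \cite{MM}. Suppose that $w(s)\neq w(s')$ for $s<s'<s+1$, except possibly at one transversal crossing $(s_*,s_*')$ per period. If the crossing is present, we suppose that $\bar w$ traces a convex counterclockwise loop between $s_*$ and $s_*'$. We call this loop the curl. The weight $U$ is singular only at the crossing and at jumps of $x$, and these singularities are integrable.

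Vary $x$ by a periodic function $\delta x$, and put
\[ \chi(s)=\int^s\delta x\,dw,\qquad V=\frac{\chi-\chi'}{w-w'} .\]
The function $V$ is invariant under a common shift of $s$ and $s'$ by a period, and is bounded near $s=s'$. Differentiation gives
\beq \delta U\;dw\wedge dw'=d\,\big[\,V\,d(w'-w)\,\big].\label{exact}\eeq

We integrate over the ends of the varied chord, keeping the other chords fixed. The quantity $\Delta$ depends on these ends at most through $w'-w$, so the form stays exact after multiplication by $\Delta^k$. Stokes' theorem leaves three kinds of terms.

(i) On the boundaries $s'=s$ and $s'=s+1$ the difference $w'-w$ is constant, so these give zero.

(ii) An end of the varied chord may meet an end of another chord. This gives $+V$ if it arrives from below and $-V$ if it arrives from above. The two chords then form two sides of a triangle $s_1<s_2<s_3<s_1+1$, which no other chord crosses. These terms are absolutely integrable, because the integrals of $|U|$ and $|V|$ over one end have at most logarithmic singularities in the other.

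A given triangle arises in six ways: we choose the vertex $i$ at which the ends meet, and which of the two sides at $i$ is varied. All six have the same $\Delta$. Planarity requires the side towards $i-1$ to be attached before the side towards $i+1$, with indices modulo 3. The six terms thus add up to
\beq \sum_{i=1}^3\big(V_{i,i-1}U_{i,i+1}-V_{i,i+1}U_{i,i-1}\big)
=\sum_{i=1}^3\frac{{\cal D}}{(w_i-w_{i-1})(w_i-w_{i+1})}=0 ,\eeq
since ${\cal D}=(\chi_i-\chi_{i-1})(x_i-x_{i+1})-(\chi_i-\chi_{i+1})(x_i-x_{i-1})$ is independent of $i$. A cancellation of the same type underlies the invariance of the Kontsevich integral \cite{Ko}.

(iii) At the crossing $V$ has a pole. The map $(s,s')\mapsto w'-w$ reverses orientation there, so the pole contributes
\[ 2\pi i\,\big(\chi(s_*')-\chi(s_*)\big)=4\pi\,\delta\alpha,\qquad
\alpha=\frac i2\oint_{\rm curl}x\,dw .\]
The other chords then form a planar diagram on the curl, and a periodic diagram on the path with the curl removed.

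Steps (i) and (ii) also apply to the planar sum on a simple closed path, provided $\oint\delta x\,dw=0$ so that $\chi$ is single-valued. The planar sum on the curl therefore depends on $x$ only through $\alpha$. We evaluate it at $x=\alpha/\pi(w-w_c)$, with $w_c$ an interior point. Then $U$ factorizes, and each planar diagram with $n$ chords equals $(-\lambda\alpha)^n/(2n)!$. There are $(2n)!/n!(n+1)!$ such diagrams, so the sum is the function $P(\alpha)$ of (\ref{planar}).

For a periodic path with no curl we have $\delta Z_k=0$. Thus $Z_k$ equals its value $Z_k^0$ at $x=cw$, $c=y/B$, where $U=c$ is constant. We write $\Delta^k/k!$ as an integral over $k$ uncovered points. A diagram with $j$ chords is fixed by choosing which $j$ of the $k+2j$ points open a chord. Hence
\beq Z_k^0=\sum_j\binom{k+2j}{j}\frac{(\kappa c)^jB^{k+2j}}{(k+2j)!}
=\Big(\frac{2B}{\xi}\Big)^kJ_k(\xi),\qquad \xi^2=-4\kappa cB^2 .\eeq
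Similar Bessel sums occur for straight open Wilson lines \cite{BV}.

With a curl, step (iii) gives $\delta Z_k=-\lambda\,\delta\alpha\,P(\alpha)\,Z_k^0$. We integrate this from $x=cw$, where $\alpha=0$, and obtain
\beq Z_k=Z_k^0\Big(1-\lambda\int_0^\alpha P\Big)=Z_k^0\,\Phi'(\alpha),\qquad \Phi(\alpha)=\alpha P(\alpha).\label{Zk}\eeq
The second equality follows from the series (\ref{planar}). Finally, Parseval's identity for the $\phi$-derivative of $e^{i\xi\sin\phi}$ gives $\sum_{k\ge1}k^2J_k(\xi)^2=\xi^2/4$, and so
\beq \sum_{k\ge1}\frac{k^2\kappa^ky^{k-1}}{B^{k+1}}\,Z_k^0(B)\,Z_k^0(-B)
=\frac1{cB^2}\sum_{k\ge1}k^2J_k(\xi)^2=-\kappa .\label{sumrule}\eeq

\paragraph{The last integrations.}
Every $A\ne0$ in the interior of $\Omega-\Omega$ is the vector of exactly two chords, $(z_0,z_1)$ and $(z_0',z_1')$. We label them so that the cyclic order is $z_0,z_0',z_1',z_1$. The tangents at the two ends of either chord are not parallel. The two chords merge as $A$ approaches the boundary of $\Omega-\Omega$.

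A crossing of a periodically continued arc is the same thing as a second chord with vector $\pm A$ inside that arc. So exactly one of the two arcs in (\ref{cut}) has a crossing, and it has only one. For the chord $(z_0,z_1)$, the curl runs from $z_1'$ to $z_1$ along $\partial\Omega$ and returns along $\partial\Omega+A$. It is the boundary of the convex set $\Omega\cap(\Omega+A)$, so the assumptions made above hold.

On the returning part of the curl, $x$ differs from $\bar w$ by $y-A$. Therefore
\beq \alpha=S(A)-(A-y)L,\qquad L=\frac i2\,(w_0'-w_0).\label{alpha}\eeq
For the chord $(z_0',z_1')$ the curl bounds $\Omega\cap(\Omega-A)$, and it gives the same $\alpha$. A shift $\delta A$ changes the overlap by ${\rm Im}\,[\overline{\delta A}\,(z_1'-z_1)]$, which shows that
\beq L=\partial S/\partial A .\label{LS}\eeq

Putting $\eta=A-y$, eqs.~(\ref{cut}), (\ref{Zk}), (\ref{sumrule}) and (\ref{alpha}) give
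\[ W^{(1)}=-\frac{\kappa^2}2\oint\!\!\oint dw_0\,dw_1\,\Gamma(A),\qquad
\Gamma(A)=\int_0^Ad\eta\;\eta\,\Phi'(S-\eta L).\]
The map $(s_0,s_1)\mapsto A$ has Jacobian $-\dot z_0\times\dot z_1$. This is positive for the unprimed chord, along whose arc the tangent turns by more than $\pi$. It is negative for the primed chord. The two sheets together therefore carry the measure
\[ (dw_0-dw_0')\wedge d\bar A=4\,\frac{\partial L}{\partial A}\,d^2A .\]
By (\ref{LS}),
\[ \Gamma\,\frac{\partial L}{\partial A}=\Phi(S)-\frac{\partial Y}{\partial A},\qquad
Y=\int_0^Ad\eta\;\Phi(S-\eta L).\]
The function $Y$ tends to zero at $A=0$. It also tends to zero on the boundary of $\Omega-\Omega$, where $S=L=0$. Its derivative thus integrates to zero, and we are left with
\beq W^{(1)}=-\frac{\lambda^2}{8\pi^2}\int d^2A\,\Phi(S)
=-\frac1{8\pi^2}\sum_{j\ge1}\frac{(-\lambda)^{j+1}}{(j-1)!\,j!}\int d^2A\;S(A)^j .\label{result}\eeq
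This is eq.~(\ref{main}). The series converges for all $\lambda$.

An arbitrary convex contour is a limit of smooth ones with positive curvature. In a polar parametrization the curves converge uniformly, and their velocities converge boundedly almost everywhere. The integrands $F_D(\theta=\infty)$ are bounded, and are continuous at generic points. Each coefficient on both sides of (\ref{result}) therefore passes to the limit. This proves (\ref{main}) for all convex contours, polygons included.

\paragraph{Examples.}
Since $\int S\,d^2A=\cA^2$, the $\lambda^2$ term depends only on the area. The $\lambda^3$ term is $\lambda^3\int S^2d^2A/16\pi^2$, and
\beq \frac1{\cA^3}\int S^2d^2A=1-\frac{16}{3\pi^2}\ \ ({\rm ellipse}),\qquad
\frac49\ \ ({\rm parallelogram}),\qquad\frac25\ \ ({\rm triangle}).\eeq
The first value agrees with the direct computation (\ref{circle}). Genus two starts at order $g^8$. So for every $N$, including $N=1$, invariance under area-preserving diffeomorphisms fails at $\theta=\infty$ at order $g^6$. Invariance of (\ref{main}) under $SL(2,\mathbb R)$ is manifest to all orders.

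For a parallelogram $\int S^jd^2A=4\cA^{j+1}/(j+1)^2$, and the sum is
\beq W^{(1)}=-\frac1{2\pi^2}\Big[1-J_0(2\sqrt{\lambda\cA})-\sqrt{\lambda\cA}\,J_1(2\sqrt{\lambda\cA})\Big].\eeq

\section{Wilson loop: multiple windings}

Let a smooth contour of positive curvature be traversed $\ell$ times. Ref.~\cite{BNT2} conjectured that singly crossed diagrams give the leading power of $\ell$ at each order, so that
\beq W^{(1)}\simeq-\frac{\lambda\cA}{4\pi^2}\,J_2(2\ell\sqrt{\lambda\cA}).\label{BNT}\eeq

Eq.~(\ref{gen1}) still holds, with $0\le s\le\ell$, and its integrand is periodic in each hard end. For $|H|=p$, the ordered integral is $\ell^{2p}/(2p)!$ times the integral with every end running freely once around the contour, up to $O(\ell^{2p-1})$. At a fixed order $\lambda^{p+k}$, the leading power of $\ell$ thus comes from $k=1$.

For $k=1$ we use
\beq T_{m,1}=\int\frac{d^2y}{\pi\bar y^2}\prod_{h=1}^mu(A_h-y).\label{Tm1}\eeq
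To verify this, write $\prod(A_h-y)=\partial_y\int_0^y\prod(A_h-y')\,dy'$ and integrate by parts. The poles at $y=A_h$ reproduce (\ref{Tmk}), and the circles around $0$ and $\infty$ give zero by angular averaging. With circular cutoffs, (\ref{Tm1}) is bounded by a constant times $1+\sum|\log|A_h||$. We may therefore do the contour integrals first.

Stokes' theorem and $\partial_A^2u=\pi\delta^2(A)$ give the case $j=0$ of
\[ \oint\!\!\oint dw\,dw'\,\bar A^j\,u(A-y)=4\pi\,\bar y^j\,S(y),\qquad j=0,1,2 .\]
The other two cases follow because $A-y$ and $(A-y)(\bar A+\bar y)$ integrate to zero. Each $\Delta_f$ is a signed sum of the $\bar A_h$ of the chords bounding $f$. In effect, then, each rung becomes $4\pi S(y)$, each other hard chord becomes $4\pi\cA$, and $\Delta_f\Delta_{f'}$ becomes $-\bar y^2$.

It remains to count planar diagrams with $p$ chords and a pair of faces separated by $m$ rungs. The $2m$ arcs of the ladder can be filled with $p-m$ planar chords in $\frac mp\binom{2p}{p-m}$ ways, by the convolution formula for Catalan numbers. We multiply by $2p$ for the base point, and divide by 2 because the pair is unordered. This gives $m\binom{2p}{p-m}$. Summing the leading terms over $p$, we find
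\beq W^{(1)}\simeq\frac{\lambda}{4\pi^2}\sum_{m\ge1}(-1)^m\,m\,J_{2m}(2\ell\sqrt{\lambda\cA})
\int d^2y\,\Big(\frac{S(y)}{\cA}\Big)^m .\label{wind}\eeq

The conjecture (\ref{BNT}) is the term $m=1$, and the other terms are of the same order in $\ell$. On a circle, the doubly crossed diagrams multiply the conjectured coefficient of $\lambda^3\ell^4$ by $\frac32-\frac{8}{3\pi^2}$.

The evidence for (\ref{BNT}) included one integral that ref.~\cite{BNT2} evaluated numerically. At $\ell=1$ our singly and maximally crossed terms agree with the analytic values given there. By (\ref{circle}), however, the numerical constant $0.2088$ in eq.~(28) of that paper should be $\frac{\pi^2}4-\frac{29}{16}\approx0.655$. A possible source of the difference is the diagram $(13)(25)(46)$, whose two Moyal phases have opposite signs. If they are given equal signs, the $\ell^4$ term of the doubly crossed diagrams cancels.

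\section{Conclusions}

At $\theta=\infty$ every $WML$ diagram is a sum over its maximal non-crossing sets of chords. At genus one the resulting series can be summed for any convex contour. The Bessel sum rule (\ref{sumrule}) removes the soft chords, and what remains is the planar Wilson loop of the overlap of the region with its translate, weighted by the area of that overlap.

The limit was taken order by order in $g$, and we make no claim about instanton effects. We have not summed the terms of genus $G\ge2$, although (\ref{limit}) gives all their integrands. Non-convex contours also remain open, because their periodically continued arcs can have several curls.

\end{document}
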